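\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\gaaa}{{\bf g}}
\newcommand{\kaaa}{{\bf k}}
\newcommand{\paaa}{{\bf p}}
\newcommand{\aaaa}{{\bf a}}
\newcommand{\naaa}{{\bf n}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\ee}{{\rm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}

\title{A Carleman estimate and the $\Gamma$-cohomology of globalizations of Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
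\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected semisimple Lie group of real rank one whose center is finite. We denote its Lie algebra by $\gaaa$, fix a maximal compact subgroup $K$, and put $X=G/K$, $n=\dim X$. To a Harish-Chandra module $V$, with dual $\tilde V$, are attached the $G$-modules
$$V_\omega\subset V_\infty\subset V_{-\infty}\subset V_{-\omega}$$
of analytic, smooth, distribution and hyperfunction vectors. We fix a torsion-free lattice $\Gamma\subset G$. The purpose of this paper is a short proof of the main result of Bunke and Olbrich \cite{BO2}, namely the rank-one case of their Conjecture 1.1.

\begin{theorem}\label{main}
For every Harish-Chandra module $V$ the space $H^*(\Gamma,V_{-\infty})$ is finite-dimensional and Hausdorff. If $\Gamma$ is cocompact, this holds for all four globalizations, and for every $p$ there are natural isomorphisms
\begin{eqnarray}
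H^p(\Gamma,V_\omega)&\cong&H^p(\Gamma,V_\infty)\ ,\label{i1}\\
H^p(\Gamma,V_{-\infty})&\cong&H^p(\Gamma,V_{-\omega})\ ,\label{i2}\\
H^p(\Gamma,V_*)^*&\cong&H^{n-p}(\Gamma,\tilde V_{-*})\ ,\qquad *=\omega,\infty\ .\label{i3}
\end{eqnarray}
The first two are induced by the inclusions.
\end{theorem}

The interest of (\ref{i2}) comes from a conjecture of Patterson. Suppose that $\Gamma$ is cocompact, and let $MAN$ be a minimal parabolic subgroup. For $\sigma\in\hat M$ and $\lambda\in\aaaa_\C^*$ consider the Selberg zeta function $Z_\Gamma(s,\sigma)$, the principal series representation $H^{\sigma,\lambda}$ and its self-extension $\hat H^{\sigma,\lambda}$, all as defined in \cite{BO1}.

\begin{kor}\label{pat}
The cohomology of $\Gamma$ with coefficients in $H^{\sigma,\lambda}_{-\infty}$ or $\hat H^{\sigma,\lambda}_{-\infty}$ is finite-dimensional and has Euler characteristic zero. Moreover
\begin{eqnarray*}
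\ord_{s=\lambda}Z_\Gamma(s,\sigma)&=&-\sum_p(-1)^p\,p\,\dim H^p(\Gamma,H^{\sigma,\lambda}_{-\infty})\qquad(\lambda\ne0)\ ,\\
\ord_{s=0}Z_\Gamma(s,\sigma)&=&-\sum_p(-1)^p\,p\,\dim H^p(\Gamma,\hat H^{\sigma,0}_{-\infty})\ .
\end{eqnarray*}
\end{kor}

Theorem 1.1 of the earlier paper \cite{BO1} is this statement with $-\omega$ in place of $-\infty$. So the corollary follows from (\ref{i2}), exactly as in \cite{BO2}. Nothing from \cite{BO1} or \cite{BO2} is assumed in our proof of Theorem \ref{main}.

The idea of reducing the problem to eigenspaces of the Casimir operator $\Omega$ belongs to Bunke and Olbrich, and the three analytic theorems below are versions of theirs. The central one is the surjectivity of $B=\Omega-\mu$ on sections of moderate growth of a homogeneous bundle, known for trivial bundles from \cite{OSW}. In \cite{BO2} it is obtained from a radial parametrix, Arthur's description of the Fourier image of the Schwartz space, derived functors of $B$-finite vectors and the Casselman--Wallach theorem. We deduce it from one commutator identity on $NA$ (Section \ref{s2}).

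The other steps also become shorter. An explicit primitive replaces the weighted sheaves on the Borel--Serre compactification (Section \ref{s3}). A Poincar\'e inequality in the cusps gives finiteness of both kernel and cokernel on $\Gamma\backslash X$, without the theory of automorphic forms (Section \ref{s4}). Dimension shifting replaces the standard resolutions (Section \ref{s5}).

A second route to the cocompact case, valid in any rank, is announced in \cite{BO2}; see \cite{BO3}, and also \cite{BO4,DH} for further results in higher rank. It rests on the vanishing theorem \cite[Thm.~6.13]{KS} and on Casselman's comparison theorem for $\naaa$-cohomology (see \cite{XY} for a recent proof). We use neither, and we make no claim in higher rank. From representation theory we need only the basic properties of the globalizations stated in Section \ref{s5}, on which \cite{BO1,BO2} also rely. We further quote the description of the cusps, Malgrange's theorem, and textbook analysis and topology.

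The analytic techniques are classical. The commutator method is that of Carleman estimates \cite{Ho}, which have been used on hyperbolic and warped ends to prove unique continuation at infinity \cite{Maz,DPV}. The treatment of sections without constant term follows Lax and Phillips \cite{LP}, and the variation of the index with a weight is familiar from \cite{LM}. Our contribution is their application to the present problem, in particular the use of finitely many horospherical weights instead of one radial weight.

\section{Surjectivity of $B$}\label{s2}

Let $o=eK$, and write $|x|=\dist(o,x)$ for $x\in X$ and $|g|=|go|$ for $g\in G$. The metric and $\Omega$ are defined by the multiple of the Killing form for which the short restricted root has length one. Recall that the volume of balls in $X$ grows at most exponentially.

A finite-dimensional unitary representation $(\tau,V_\tau)$ of $K$ defines a bundle $E\to X$. Its space $\cE$ of smooth sections consists of the smooth $f:G\to V_\tau$ with $f(gk)=\tau(k)^{-1}f(g)$. For $L\in\cU(\gaaa)$ we write $f(gL)$ for the derivative from the right. A smooth function on $G$ has {\em moderate growth} if for each $L$ there are $C,R$ with
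$$|f(gL)|\le C\ee^{R|g|}\ ,\qquad g\in G\ .$$
Left derivatives would give the same notion, since $\|\Ad(g)\|$ grows at most exponentially. Let $S_\infty\cE\subset\cE$ and $S_\infty C^\infty(G)\subset C^\infty(G)$ be the subspaces defined by this condition. Fix $\mu\in\C$. The operator $B=\Omega-\mu$ on $E$ is elliptic and $G$-invariant, and its formal adjoint is $B^*=\Omega-\bar\mu$.

\begin{theorem}\label{sur}
$B\,S_\infty\cE=S_\infty\cE$.
\end{theorem}

We first express $B$ in horospherical coordinates. Let $\gaaa=\kaaa\oplus\paaa$ be the Cartan decomposition, with involution $\theta$, and let $G=NAK$ be an Iwasawa decomposition. Let $H\in\aaaa$ be the positive unit vector. Choose a basis $X_i$ of $\naaa$ with $[H,X_i]=\alpha_iX_i$, $\alpha_i\in\{1,2\}$, such that $H$ and the vectors $\frac12(X_i-\theta X_i)$ form an orthonormal basis of $\paaa$. Put $Z_i=\frac12(X_i+\theta X_i)\in\kaaa$ and $2\rho=\sum\alpha_i$. Since $[X_i,Z_i]=-\alpha_iH$, we have modulo $\cU(\kaaa)$
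$$\Omega\equiv H^2+\sum(X_i-Z_i)^2\equiv H^2-2\rho H+\sum(X_i^2-2X_iZ_i)\ .$$

Write the points of $X$ as $\nu\exp(tH)o$ with $\nu\in N$, and regard sections as $V_\tau$-valued functions on $NA$. The volume element is $\ee^{-2\rho t}d\nu\,dt$. The left invariant vector fields $H$ and $X_i$ on $NA$ are orthonormal, and they equal $\partial_t$ and $\ee^{\alpha_it}X_i^N$, where $X_i^N$ is the corresponding left invariant field on $N$. Thus $X_i$ and $D:=\partial_t-\rho$ are skew-symmetric on $L^2(X,E)$, and $[D,X_i]=\alpha_iX_i$. The elements of $\kaaa$ act on sections by constant matrices. Hence there are constant matrices $A_0,A_i$ such that for all $R\in\R$
\begin{equation}\label{BR}
B_R:=\ee^{-Rt}B\,\ee^{Rt}=(D+R)^2+\sum X_i^2+\sum A_iX_i+A_0\ .
\end{equation}

\begin{lem}\label{carl}
For all sufficiently large $R$ we have $\|v\|\le\|B_Rv\|$ for all $v\in C_c^\infty(X,E)$, where $\|.\|$ is the $L^2$-norm.
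\end{lem}

\begin{proof}
Let $R\ge1$. The operator $P=(D+R)^2+\sum X_i^2$ has symmetric part $P_+=D^2+R^2+\sum X_i^2$ and skew part $P_-=2RD$, and $[P_+,P_-]=-4R\sum\alpha_iX_i^2$. Setting $q=\|Pv\|$ we obtain
\begin{eqnarray*}
q^2&=&\|P_+v\|^2+\|P_-v\|^2+\langle[P_+,P_-]v,v\rangle\\
&=&\|P_+v\|^2+4R^2\|Dv\|^2+4R\sum\alpha_i\|X_iv\|^2\ .
\end{eqnarray*}
In particular $\|P_+v\|\le q$ and $\|Dv\|^2+\sum\|X_iv\|^2\le q^2/4R$. It follows that
$$R^2\|v\|^2=\langle P_+v,v\rangle+\|Dv\|^2+\sum\|X_iv\|^2\le q\|v\|+q^2/4R\ ,$$
whence $\|v\|\le2R^{-3/2}q$. By (\ref{BR}) these bounds give $\|(B_R-P)v\|\le CR^{-1/2}q$, with $C$ independent of $R$. For large $R$ we conclude that $\|B_Rv\|\ge q/2\ge\|v\|$.
\end{proof}

\begin{lem}\label{reg}
If $\ee^{-R|x|}u\in L^2(X,E)$ for some $R$, and $Bu\in S_\infty\cE$, then $u\in S_\infty\cE$.
\end{lem}

\begin{proof}
By ellipticity $u$ is smooth. Let $U$ be the unit ball about $o$. For each $L$ the interior estimates provide $C$ and $m$ such that
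$$|w(eL)|\le C\left(\|w\|_{L^2(U)}+\|Bw\|_{C^m(U)}\right),\qquad w\in\cE\ .$$
Take $w=u(g\,\cdot\,)$. The left-hand side is $|u(gL)|$, and the right-hand side grows at most exponentially in $|g|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sur}]
We claim that for large $R$
\begin{equation}\label{solve}
\ee^{Rt}f\in L^2\quad\Longrightarrow\quad f=Bu\ \mbox{ for some $u$ with }\ \ee^{Rt}u\in L^2\ .
\end{equation}
Indeed, by Lemma \ref{carl} for $B^*$, the functional $(B^*)_Rv\mapsto\langle v,\ee^{Rt}f\rangle$, $v\in C_c^\infty(X,E)$, is well defined and $L^2$-bounded. If $w\in L^2$ represents it, then $u=\ee^{-Rt}w$ solves $Bu=f$ in the sense of distributions.

The function $-t$ is the Busemann function of the ray $\exp(sH)o$, $s\ge0$. It is therefore convex and $1$-Lipschitz, so that $-|Z|\le t(\exp(Z)o)\le\langle H,Z\rangle$ for $Z\in\paaa$. As $K$ is transitive on the unit sphere of $\paaa$, we can choose $k_1,\dots,k_{2n}\in K$ such that the $\Ad(k_j)H$ are the vectors of an orthonormal basis and their negatives. Put $t_j(x)=t(k_j^{-1}x)$. Then $X$ is a disjoint union of measurable sets $U_j$ such that
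$$t_j(x)\le-|x|/\sqrt n\qquad\mbox{for }x\in U_j\ .$$

Given $f\in S_\infty\cE$, let $f_j$ be its product with the characteristic function of $U_j$. For large $R$ we have $\ee^{Rt_j}f_j\in L^2$ for all $j$. By $G$-invariance (\ref{solve}) holds with $t_j$ in place of $t$, so $f_j=Bu_j$ with $\ee^{Rt_j}u_j\in L^2$. Since $t_j(x)\ge-|x|$, the sum $u=\sum u_j$ satisfies $\ee^{-R|x|}u\in L^2$ and $Bu=f$. Now apply Lemma \ref{reg}.
\end{proof}

\section{$\Gamma$-acyclicity of $S_\infty\cE$ and $\cE$}\label{s3}

\begin{theorem}\label{acyc}
For $p\ge1$ we have $H^p(\Gamma,S_\infty\cE)=H^p(\Gamma,\cE)=0$.
\end{theorem}

We recall the geometry of $Y=\Gamma\backslash X$ (see \cite{GR,Eb}). This manifold is the union of a compact set and finitely many disjoint cusps. For a suitable Iwasawa decomposition $G=NAK$, depending on the cusp, a cusp is the quotient $\Lambda\backslash\{t>t_0\}$ of a horoball. Here $\Lambda=\Gamma\cap NM$, with $M$ the centralizer of $A$ in $K$, acts freely and cocompactly on the horospheres $\{t={\rm const}\}\cong N$. We take $t_0>0$ so large that the image of $o$ lies in no cusp. On each cusp, $t$ differs from the distance to this point by a bounded amount.

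Let $\cD$ be a measurable fundamental domain for $\Gamma$ in $X$ such that $|z|\le|\gamma z|$ for $z\in\cD$, $\gamma\in\Gamma$ (a Dirichlet domain). The triangle inequality gives
\begin{equation}\label{dir}
|\gamma|\le|\gamma z|+|z|\le2|\gamma z|\ ,\qquad z\in\cD\ .
\end{equation}
By volume comparison, $\#\{\gamma\in\Gamma: |\gamma|\le s\}$ grows at most exponentially in $s$.

Choose a smooth $G$-invariant kernel $k\ge0$ on $X\times X$, supported in $\dist(x,z)\le1$, with $\int_Xk(x,z)\,dz=1$. Put $\chi(g)=\int_\cD k(go,z)\,dz$. This function is right $K$-invariant, each of its right derivatives is bounded, and by (\ref{dir})
\begin{equation}\label{chi}
\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}g)=1\ ,\qquad\chi(\gamma^{-1}g)\ne0\ \Longrightarrow\ |\gamma|\le2|g|+2\ .
\end{equation}

Let $F$ be $S_\infty\cE$ or $\cE$, considered without topology. The smooth singular chains of $X$ form a free $\C\Gamma$-resolution of $\C$. By de Rham's theorem for local systems, every class in $H^p(\Gamma,F)$ is represented by a cocycle $\sigma\mapsto\int_\sigma\phi$. Here $\phi$ is a closed $\Gamma$-invariant $F$-valued $p$-form on $X$, which is locally a finite sum $\sum\beta_j\otimes f_j$ of smooth scalar forms $\beta_j$ times elements $f_j\in F$. We view $\phi$ as a smooth family $\phi(x,g)$ of $V_\tau$-valued forms in $x\in X$, with parameter $g\in G$. It is invariant under the diagonal action of $\Gamma$.

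\begin{lem}\label{rep}
If $F=S_\infty\cE$, the representative $\phi$ can be chosen so that for each $L\in\cU(\gaaa)$ there are $C,R$ with
$$|\phi(x,gL)|\le C\ee^{R(|x|+|g|)}\ .$$
\end{lem}

\begin{proof}
Choose a smooth function $\kappa$ on $[t_0,\infty)$ with $t_0\le\kappa(t)\le t$, equal to $t$ near $t_0$ and constant for large $t$. Let $r:X\to X$ be the $\Gamma$-equivariant map given by $(\nu,t)\mapsto(\nu,\kappa(t))$ on the horoballs above, and by the identity outside their $\Gamma$-translates. Then $r(X)\subset\Gamma Q$ for a compact set $Q$. Since $t-t_0$ is at most the distance to $\Gamma o$, and $\alpha_i\le2$, we have
$$\dist(x,r(x))\le|x|\ ,\qquad\|dr_x\|\le C\ee^{2|x|}\ .$$

The map $r$ induces an endomorphism of the free resolution over the identity of $\C$, so $r^*\phi$ and $\phi$ represent the same class. Near $Q$ the form $\phi$ involves only finitely many $f_j\in S_\infty\cE$. Write $r(x)=\gamma x'$ with $x'\in Q$. Then $|\gamma|\le2|x|+C$, and by invariance
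$$|(r^*\phi)(x,gL)|\le C\|dr_x\|^p\max_j|f_j(\gamma^{-1}gL)|\ .$$
Thus $r^*\phi$ satisfies the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acyc}]
For $z\in X$ let $J_z$ be the homotopy operator of the Poincar\'e lemma for the geodesic contraction $(s,x)\mapsto\exp_z(s\exp_z^{-1}x)$, acting in the variable $x$. Since $p\ge1$ and $\phi$ is closed, $dJ_z\phi=\phi$. In nonpositive curvature the contraction is $1$-Lipschitz in $x$, so
\begin{equation}\label{hom}
|(J_z\phi)(x,gL)|\le C\,\dist(z,x)\sup_{y\in[z,x]}|\phi(y,gL)|\ .
\end{equation}
Define
$$\eta(x,g)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}g)\,(J_{\gamma o}\phi)(x,g)\ .$$
The sum is locally finite. The family $\eta$ is invariant under the diagonal action of $\Gamma$, and $d_x\eta=\phi$. By Stokes' theorem $b(\sigma)=\int_\sigma\eta$ is an equivariant $\cE$-valued cochain whose coboundary is the given cocycle. This settles the case $F=\cE$, in essentially the same way as in \cite{BO1}.

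For $F=S_\infty\cE$ take $\phi$ as in Lemma \ref{rep}, and let $x$ range over a fixed simplex $\sigma$. By (\ref{chi}) only those $\gamma$ with $|\gamma|\le2|g|+2$ contribute to $\eta(x,gL)$, and their number is exponentially bounded in $|g|$. So is each term, uniformly in $\gamma$, by the Leibniz rule, (\ref{hom}) and Lemma \ref{rep}. Hence $b(\sigma)\in S_\infty\cE$.
\end{proof}

\section{Kernel and cokernel of $B$ on ${}^\Gamma S_\infty\cE$}\label{s4}

\begin{theorem}\label{fred}
On the space ${}^\Gamma S_\infty\cE$ of invariant sections, $B$ has finite-dimensional kernel and cokernel.
\end{theorem}

For compact $Y$ this is standard elliptic theory, so the section is needed only in the presence of cusps. Let $E_Y=\Gamma\backslash E$ and $L^2=L^2(Y,E_Y)$. Choose a smooth function $h\ge0$ on $Y$ which equals $t$ on each cusp, and put $B_R=\ee^{-Rh}B\,\ee^{Rh}$. On the cusps this operator is given by (\ref{BR}).

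\begin{lem}\label{cusp}
There is $R_0>0$ with the following property. If $|R|\ge R_0$, then $\|v\|\le\|B_Rv\|$ for all $v\in C_c^\infty(Y,E_Y)$ supported outside a compact set, which depends on $R$.
\end{lem}

\begin{proof}
It suffices to treat $v$ supported in the part $t>T$ of one cusp. There $E_Y$ is pulled back from a flat Hermitian bundle over the compact manifold $\Lambda\backslash N$, whose parallel sections are those independent of $\nu$. Write $v=v_0+v_1$, where for each $t$ the section $v_0(\cdot,t)$ is parallel and $v_1(\cdot,t)$ is orthogonal to the parallel sections. By (\ref{BR}), both $B_R$ and its formal adjoint preserve independence of $\nu$. Hence $B_Rv_0\perp B_Rv_1$, and we may treat $v_0$ and $v_1$ separately.

Since $D$ is skew, $\|(D+R)w\|\ge|R|\,\|w\|$ for all compactly supported $w$. Therefore
$$\|B_Rv_0\|=\|((D+R)^2+A_0)v_0\|\ge(R^2-\|A_0\|)\,\|v_0\|\ ,$$
and we require $R_0^2\ge\|A_0\|+1$.

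Let $e(v_1)=\int\sum_i|X_iv_1|^2$, the integrand being $\Lambda$-invariant. The Poincar\'e inequality on $\Lambda\backslash N$ and the relation $X_i=\ee^{\alpha_it}X_i^N$ give $e(v_1)\ge c\,\ee^{2T}\|v_1\|^2$, with $c>0$ independent of $T$. Integrating by parts in (\ref{BR}) and absorbing the first order term, we find
$$-{\rm Re}\,\langle B_Rv_1,v_1\rangle\ge\tfrac12e(v_1)-(R^2+C)\|v_1\|^2\ge\left(\tfrac c2\,\ee^{2T}-R^2-C\right)\|v_1\|^2\ .$$
For large $T$ this yields $\|B_Rv_1\|\ge\|v_1\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fred}]
Up to a bounded symmetric endomorphism, $-\Omega$ is the connection Laplacian of $E_Y$. As $Y$ is complete, $\Omega$ is essentially self-adjoint on $C_c^\infty(Y,E_Y)$. Let $\cH\subset L^2$ be the domain of its closure, with the graph norm. We have $\|\nabla v\|^2\le C\|v\|\,\|v\|_\cH$, and
$$B_R=B+R\,(2\nabla_{{\rm grad}\,h}+\Delta h)+R^2|dh|^2$$
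with $dh$ and $\Delta h={\rm div\,grad}\,h$ bounded. Thus $B_R:\cH\to L^2$ depends continuously on $R$ in the operator norm, and $B_R-\Omega$ has relative bound zero. The same holds for the formal adjoint $(B^*)_{-R}$. By a Neumann series, $B_R-is$ and $(B^*)_{-R}+is$ are bijections $\cH\to L^2$ for large real $s$. So $B_R$ and $(B^*)_{-R}$, with domain $\cH$, are adjoint to each other. In particular their kernels in $\cH$ are their distributional kernels in $L^2$.

Take $R_0$ as in Lemma \ref{cusp} for both $B$ and $B^*$, and let $R\ge R_0$. Choose $\psi\in C_c^\infty(Y,[0,1])$ equal to one near the compact set of that lemma. Applying the lemma to $(1-\psi)v$ we obtain
$$\|v\|_\cH\le C(\|B_Rv\|+\|v\|)\le C'\left(\|B_Rv\|+\|\psi v\|+\|[B_R,\psi]v\|\right)$$
for $v\in C_c^\infty(Y,E_Y)$, and by density for $v\in\cH$. The operators $\psi$ and $[B_R,\psi]$ are compact from $\cH$ to $L^2$ by Rellich's theorem. Hence $B_R$ has finite-dimensional kernel and closed range. The same argument applies to its adjoint, so $B_R$ is Fredholm, with index $\dim\cN_R-\dim\cN_R'$, where
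$$\cN_R=\{u\in\ee^{Rh}L^2: Bu=0\}\ ,\qquad\cN'_R=\{w\in\ee^{-Rh}L^2: B^*w=0\}\ .$$
As $R$ grows, $\cN_R$ increases and $\cN_R'$ decreases, while the index is constant by continuity. Consequently neither space depends on $R\ge R_0$. Call them $\cN$ and $\cN'$.

Every $f\in{}^\Gamma S_\infty\cE$ lies in $\ee^{Rh}L^2$ for large $R$. Thus the kernel in the theorem is contained in $\cN$, and $f$ can be paired with $\cN'$. Suppose that $f\perp\cN'$, which is a finite number of linear conditions. Then $f=Bu$ with $u\in\ee^{Rh}L^2$, and it remains to see that $u$ has moderate growth on $X$. For large $R'$, (\ref{dir}) gives
$$\int_X\ee^{-2R'|x|}|u|^2=\int_\cD\sum_\gamma\ee^{-2R'|\gamma z|}|u(z)|^2\,dz\le\sum_\gamma\ee^{-(R'-R)|\gamma|}\int_\cD\ee^{-2R|z|}|u(z)|^2\,dz<\infty\ ,$$
because $|z|-h(z)$ is bounded on $\cD$. Hence $u\in{}^\Gamma S_\infty\cE$ by Lemma \ref{reg}.
\end{proof}

\section{$\Gamma$-cohomology}\label{s5}

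We use the following facts about globalizations. They are due to Casselman and Wallach for $\pm\infty$ (\cite{Ca}, \cite[Ch.~11]{Wa}, \cite{BK}) and to Schmid for $\pm\omega$ (\cite{Sch,KS}).
\begin{itemize}
\item[(G1)] $V_\infty$ and $V_{-\omega}$ are nuclear Fr\'echet spaces, with strong duals $\tilde V_{-\infty}$ and $\tilde V_\omega$. The inclusion $V_\omega\subset V_\infty$ is the transpose of $\tilde V_{-\infty}\subset\tilde V_{-\omega}$.
\item[(G2)] The functors $V\mapsto V_{-\infty}$ and $V\mapsto V_{-\omega}$ are exact.
\item[(G3)] Matrix coefficients give natural identifications of $G$-modules
$$V_{-\omega}=\Hom_{\gaaa,K}(\tilde V,C^\infty(G))\ ,\qquad V_{-\infty}=\Hom_{\gaaa,K}(\tilde V,S_\infty C^\infty(G))\ ,$$
where $(\gaaa,K)$ acts on functions from the right and $G$ from the left.
\end{itemize}
We also use Malgrange's theorem \cite{Mal}: an elliptic operator with analytic coefficients, acting on an analytic vector bundle over a connected noncompact manifold, is surjective on smooth sections. In particular $B\cE=\cE$.

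\begin{prop}\label{alg}
Let $V$ be a Harish-Chandra module. Then $\dim H^p(\Gamma,V_{-\infty})<\infty$ for all $p$. If $\Gamma$ is cocompact, then $H^p(\Gamma,V_{-\infty})\to H^p(\Gamma,V_{-\omega})$ is bijective for all $p$.
\end{prop}

\begin{proof}
We begin with the $(\gaaa,K)$-module
$$U_\tau=(\cU(\gaaa)\otimes_{\cU(\kaaa)}V_\tau^*)\big/B\,(\cU(\gaaa)\otimes_{\cU(\kaaa)}V_\tau^*)\ .$$
It is finitely generated. For the filtration by degree, its graded module is a quotient of $(S(\paaa)/qS(\paaa))\otimes V_\tau^*$, where $q$ is the invariant quadratic form. The first factor is isomorphic to the $K$-module of harmonic polynomials, which embeds into the functions on the unit sphere $K/M$. By Frobenius reciprocity $U_\tau$ is admissible, hence a Harish-Chandra module.

Let $I$ be its dual. By (G3), $I_{-\infty}$ and $I_{-\omega}$ are the kernels of $B$ on $S_\infty\cE$ and on $\cE$. Theorem \ref{sur} and Malgrange's theorem give exact sequences
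$$0\to I_{-\infty}\to S_\infty\cE\stackrel{B}{\to}S_\infty\cE\to0\ ,\qquad0\to I_{-\omega}\to\cE\stackrel{B}{\to}\cE\to0\ ,$$
the first contained in the second. By Theorem \ref{acyc}, the cohomology of $I_{-\infty}$ and $I_{-\omega}$ is computed by the two-term complexes $B:{}^\Gamma S_\infty\cE\to{}^\Gamma S_\infty\cE$ and $B:{}^\Gamma\cE\to{}^\Gamma\cE$. The former has finite-dimensional cohomology by Theorem \ref{fred}. If $\Gamma$ is cocompact, the two complexes are equal. So the proposition holds for $I$.

Next consider the class of all Harish-Chandra modules $V$ with $BV=0$. The dual $\tilde V$ is also annihilated by $B$ and is generated by a finite-dimensional $K$-stable subspace. It is therefore a quotient of some $U_\tau$. Dualizing, we get an exact sequence
$$0\to V\to I\to V'\to0$$
in which $V'$ belongs to the same class. By (G2) the sequence
$$H^{p-1}(\Gamma,V'_{-\infty})\to H^p(\Gamma,V_{-\infty})\to H^p(\Gamma,I_{-\infty})$$
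is exact, and finiteness follows for the whole class by induction on $p$.

Now let $\Gamma$ be cocompact. The functor $Q(V)=V_{-\omega}/V_{-\infty}$ is exact by (G2) and the snake lemma. The bijectivity in question, for all $p$, is equivalent to $H^*(\Gamma,Q(V))=0$. We know this for $I$, so
$$H^p(\Gamma,Q(V))\cong H^{p-1}(\Gamma,Q(V'))\ .$$
These groups vanish, again by induction on $p$, starting from negative degrees.

Finally, $\Omega$ acts by a scalar on an irreducible module, and $\mu$ was arbitrary. Both assertions pass to extensions by (G2). Since Harish-Chandra modules have finite length, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a topological $\Gamma$-module $W$, the topology of $H^*(\Gamma,W)$ comes from pointwise convergence on $\Hom_\Gamma(C_*,W)$, where $C_*$ is a free resolution of $\C$. It does not depend on $C_*$, because chain maps and homotopies act continuously. Since $Y$ has the homotopy type of a finite complex, we may take $C_*$ of finite length and finite rank.

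Let $W$ be any of the globalizations. By (G1) the cochain spaces are then nuclear Fr\'echet spaces or strong duals of such. Both classes are stable under passing to closed subspaces and separated quotients, and the open mapping theorem holds in both. Hence, if $H^*(\Gamma,W)$ is finite-dimensional, the differentials have closed range and are open onto their ranges (compare \cite{Se}). In this case the cohomology is Hausdorff, and by Hahn--Banach its dual is the homology of the dual complex $C_*\otimes_\Gamma W'$:
\begin{equation}\label{dual}
H^p(\Gamma,W)^*\cong H_p(\Gamma,W')\ .
\end{equation}
By Proposition \ref{alg} this applies to $W=V_{-\infty}$, and for cocompact $\Gamma$ also to $W=V_{-\omega}$. We have proved the first assertion of the theorem and (\ref{i2}).

If $\Gamma$ is cocompact, then $Y$ is a closed oriented aspherical $n$-manifold. Poincar\'e duality with local coefficients gives $H_p(\Gamma,W')\cong H^{n-p}(\Gamma,W')$, naturally in $W'$. Taking $W=\tilde V_{-*}$ in (\ref{dual}) and using (G1), we obtain
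$$H^{n-p}(\Gamma,V_*)\cong H^p(\Gamma,\tilde V_{-*})^*\ ,\qquad *=\omega,\infty\ .$$
Thus $H^*(\Gamma,V_*)$ is finite-dimensional, hence Hausdorff, and (\ref{i3}) holds. Under these isomorphisms the map induced by $V_\omega\subset V_\infty$ is the transpose of the isomorphism (\ref{i2}) for $\tilde V$. This proves (\ref{i1}).
\end{proof}

\end{document}
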